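\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\Qscr{\mathcal{Q}}
\def\Sscr{\mathcal{S}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[Parking functions, permutahedra and the cycle lemma]{Catalan numbers, parking functions, permutahedra and the cycle lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Lunts, \v{S}penko and Van den Bergh that the lattice points of a certain shifted zonotope in $\RR^n$ are in $S_n$-equivariant bijection with the $m$-parking functions of length $n$, so that the regular orbits are counted by a Fuss--Catalan number. To a congruence class we attach one sequence of integers. Its first non-negative term locates the parking function in the class. After subtracting a constant, its smallest partial sum locates the point of the zonotope. The proof needs no tilings, no volumes and no prior results on parking functions, and it gives a formula for the bijection in both directions.
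\end{abstract}
\maketitle

\section{Introduction}
\subsection{The bijection}
We begin with the result of \cite{LSV} that is reproved in this note. The idea of the new proof is explained in \S\ref{sec:idea}.

\medskip

Fix integers $m\ge 0$ and $n\ge 1$. Write $e_1,\dots,e_n$ for the unit vectors of $\RR^n$ and put
\[
\nu=e_1+\dots+e_n,\qquad N=mn+1,\qquad L=N\ZZ^n+\ZZ\nu .
\]
For a real number $\tau$ consider the zonotope
\[
\Delta^{m,n}_\tau=\tau\nu+\sum_{i}[0,e_i]+\sum_{i\neq j}\Bigl[0,\frac m2(e_i-e_j)\Bigr],
\]
and set $\sigma=\tau-m(n-1)/2$.

\begin{definition}[{\cite[Definition 1.1]{LSV}}]
The parameter $\tau$ is \emph{admissible} if none of $\sigma,2\sigma,\dots,n\sigma$ is an integer.
\end{definition}

Let $\Qscr^m$ be the set of \emph{$(m,n)$-parking functions}. These are the permutations of the integer vectors $b$ with $0\le b_1\le\dots\le b_n$ and $b_j\le m(j-1)$ for all $j$. Permuting coordinates gives an action of $S_n$ which preserves $L$, $\Delta^{m,n}_\tau$ and $\Qscr^m$. The main result of \cite{LSV} (Proposition 1.3 and Corollary 1.4 there) reads as follows.

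\begin{proposition}\label{prop:main} (see \S\ref{sec:proof})
For admissible $\tau$, both reduction maps
\[
\Delta^{m,n}_\tau\cap\ZZ^n\longrightarrow \ZZ^n/L\longleftarrow \Qscr^m
\]
are $S_n$-equivariant bijections.
\end{proposition}

An \emph{$(m,n)$-Dyck path} is an integer vector $b$ with $0\le b_1\le\dots\le b_n$ and $b_j\le(m-1)(j-1)$ for all $j$. An orbit is \emph{regular} if its points have trivial stabilizer.

\begin{corollary}[{\cite[Corollary 1.6]{LSV}}]\label{cor:catalan} (see \S\ref{sec:catalan})
For admissible $\tau$, Proposition \ref{prop:main} matches the regular $S_n$-orbits in $\Delta^{m,n}_\tau\cap\ZZ^n$ with the $(m,n)$-Dyck paths. Their number is the Fuss--Catalan number $A_n(m,1)=\frac1N\binom Nn$.
\end{corollary}

\subsection{Finding the two representatives}\label{sec:idea}
Let $x\in\RR^n$ have sorted coordinates $x_{(1)}\le\dots\le x_{(n)}$. We define a sequence $(d_j(x))_{j\in\ZZ}$ by
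\[
d_j(x)=x_{(j)}-m(j-1)\quad(1\le j\le n),\qquad d_{j+n}(x)=d_j(x)+1\quad (j\in\ZZ),
\]
and its partial sums $(P_x(k))_{k\in\ZZ}$ by
\[
P_x(0)=0,\qquad P_x(k)-P_x(k-1)=d_k(x)-\sigma .
\]

Take a class in $\ZZ^n/L$. Reducing coordinates modulo $N$ and then renumbering them, we may represent it by a vector $a\in\ZZ^n$ with
\begin{equation}\label{eq:a}
a_1\le\dots\le a_n<a_1+N .
\end{equation}
Reading the index of $e_r$ modulo $n$, we obtain further representatives $(a^{[r]})_{r\in\ZZ}$ from
\begin{equation}\label{eq:move}
a^{[0]}=a,\qquad a^{[r]}=a^{[r-1]}+Ne_r-m\nu .
\end{equation}
We will see that this move simply shifts the sequence $d$ by one place. It remains to say where to stop.

\begin{proposition}\label{prop:explicit} (see \S\ref{sec:proof})
Let $\tau$ be admissible and let $a\in\ZZ^n$ satisfy \eqref{eq:a}.
\begin{enumerate}
\item The only parking function in $a+L$ is $a^{[p]}$, where $p$ is the least integer with $d_{p+1}(a)\ge0$.
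\item The only point of $\Delta^{m,n}_\tau$ in $a+L$ is $a^{[r]}$, where $r$ is the unique integer at which $P_a$ is minimal.
\end{enumerate}
\end{proposition}

\begin{example}
Let $m=2$, $n=3$ and $\tau=7/4$, so that $N=7$ and $\sigma=-1/4$. For the parking function $a=(0,1,4)$ the terms $d_1,d_2,\dots$ are $0,-1,0,1,0,1,\dots$, and $P_a(0),P_a(1),\dots$ are $0,\frac14,-\frac12,-\frac14,1,\dots$. The minimum of $P_a$ is at $r=2$, and the corresponding point of the zonotope is $a^{[2]}=(3,4,0)$.
\end{example}

The proofs of the three statements above occupy \S\ref{sec:structure} and \S\ref{sec:proofs}. The only fact we quote there is that a polytope is the intersection of the half-spaces containing it. In \S\ref{sec:further} and Appendix \ref{sec:trees}, which are not needed for these statements, we shorten the proofs of three other combinatorial results of \cite{LSV}. The geometric applications in \cite{LSV}, to tilting bundles and semi-orthogonal decompositions for noncommutative Hilbert schemes, are not reproved here.

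\subsection{Related work}
In \cite{LSV} the first bijection of Proposition \ref{prop:main} is deduced from McMullen's criterion for space tiling zonotopes \cite{McMullen}, the tiling property of the permutahedron, a computation of the tiling lattice and a study of the lattice points on the facets. The second bijection is quoted from the literature.

The first bijection is also an instance of a general fact about graphs. The zonotope belongs to the graph $G$ of Appendix \ref{sec:trees}, and $L$ is the image of the reduced Laplacian of $G$. One may therefore use the work of Oda and Seshadri on stable multidegrees \cite{OS}, or the Voronoi cell of the lattice of cuts \cite{BHN}; see \cite{ABKS} for the related break divisors. That route minimizes a quadratic form over a coset of a lattice of rank $n$. It needs inequalities for the zonotope, as we do, and it leaves the parking functions to a separate cycle lemma argument. Here that cycle lemma argument does both jobs, and the minimization is over a single integer.

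Closest in method are the papers of Konvalinka, Sulzgruber and Tewari \cite[Lemma 4.2]{KST} and of Konvalinka, Reineke and Tewari \cite{KRT} on trimmed permutahedra. They prove the analogous injectivity by shifting a periodic lattice path. Surjectivity is then deduced from a known count of the lattice points \cite{Postnikov}.

Our ingredients are classical. Cutting a sequence at its smallest partial sum is the idea of the cycle lemma \cite{DM,Raney}. Kleitman applied it to score sequences of tournaments; see \cite{BDK,CDFS}. Proposition \ref{prop:explicit}(1) and the count in \S\ref{sec:catalan} are versions of Pollak's circle argument (see \cite{FR}). Lemma \ref{lem:ineq} is a variant of Rado's inequalities \cite{Rado}, and is equivalent to the list of facets in \cite[\S4]{LSV}. What we have not found in the literature is Proposition \ref{prop:explicit}(2), which constructs the lattice point directly from the sequence that produces the parking function.

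\section{Inequalities for $\Delta^{m,n}_\tau$}\label{sec:structure}
\begin{lemma}\label{lem:ineq}
A point $x\in\RR^n$ lies in $\Delta^{m,n}_\tau$ if and only if $P_x(k)\ge0$ for all $|k|\le n$.
\end{lemma}
\begin{proof}
We may assume that $x$ is weakly increasing. Maximizing over each interval separately, we find that the maximum of $\langle u,-\rangle$ on $\Delta^{m,n}_\tau$ is
\[
h(u)=\tau\sum_j u_j+\sum_j\max(u_j,0)+\frac m2\sum_{i<j}|u_i-u_j| .
\]
Thus $x\in\Delta^{m,n}_\tau$ if and only if $\langle u,x\rangle\le h(u)$ for all $u\in\RR^n$. Sorting $u$ does not change $h(u)$ and does not decrease $\langle u,x\rangle$, so only weakly increasing $u$ matter. For these $\sum_{i<j}|u_i-u_j|=\sum_j(2j-n-1)u_j$, and the inequality becomes
\begin{equation}\label{eq:test}
\sum_{j=1}^n(d_j(x)-\sigma)u_j\le\sum_{j=1}^n\max(u_j,0).
\end{equation}
The negative and the positive part of $u$ are non-negative combinations of the vectors $-(e_1+\dots+e_k)$ and $e_{n-k+1}+\dots+e_n$ respectively, with $1\le k\le n$. Both sides of \eqref{eq:test} are additive along this decomposition, so it suffices to test these vectors. The first gives $P_x(k)\ge0$. The second gives $P_x(-k)\ge 0$, because $d_j(x)-1=d_{j-n}(x)$.
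\end{proof}

\section{Shifting the sequence}\label{sec:proofs}
Write $c(x)=\sum_i x_i$. Call $x\in\ZZ^n$ \emph{narrow} if any two of its coordinates differ by less than $N$.

\begin{lemma}\label{lem:shift}
Let $a\in\ZZ^n$ satisfy \eqref{eq:a}. Then for all $r,j\in\ZZ$ we have
\[
a^{[r]}\in a+L,\qquad c(a^{[r]})=c(a)+r,\qquad d_j(a^{[r]})=d_{r+j}(a).
\]
Every narrow element of $a+L$ is of the form $a^{[r]}$.
\end{lemma}
\begin{proof}
The first two claims are immediate from \eqref{eq:move}. Extend $a$ to a weakly increasing sequence $(a_j)_{j\in\ZZ}$ by $a_{j+n}=a_j+N$. Then $d_j(a)=a_j-m(j-1)$ for all $j\in\ZZ$, and \eqref{eq:move} gives
\[
a^{[r]}=\sum_{j=r+1}^{r+n}(a_j-mr)e_j,\qquad a^{[r+n]}=a^{[r]}+\nu .
\]
So the $j$-th smallest coordinate of $a^{[r]}$ is $a_{r+j}-mr$, which yields the third claim.

Any $x\in a+L$ can be written as $t\nu+\sum_{j\in J}a_je_j$, where $t\in\ZZ$ and $J$ is a complete set of residues modulo $n$. If $j'\ge j+n$ then $a_{j'}\ge a_j+N$. Hence if $x$ is narrow then $J$ consists of consecutive integers $r+1,\dots,r+n$, and $x=a^{[r]}+(t+mr)\nu=a^{[r+n(t+mr)]}$.
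\end{proof}

\subsection{Proof of Propositions \ref{prop:main} and \ref{prop:explicit}}\label{sec:proof}
Put $d_j=d_j(a)$ and $P=P_a$. Since $d_{j+n}=d_j+1$, we have $d_j\to\pm\infty$ as $j\to\pm\infty$.

Parking functions have their coordinates in $[0,m(n-1)]$. Points of $\Delta^{m,n}_\tau$ have theirs in $[\sigma,\sigma+m(n-1)+1]$, and $\sigma\notin\ZZ$. So parking functions and lattice points of $\Delta^{m,n}_\tau$ are narrow, and by Lemma \ref{lem:shift} we need only look for them among the $a^{[r]}$.

\medskip

(1) By Lemma \ref{lem:shift}, $a^{[p]}$ is a parking function if and only if $d_{p+1}\ge0$ and $d_{p+1},\dots,d_{p+n}\le0$. As $d_{j-n}=d_j-1$, the latter condition says that $d_j<0$ for all $j\le p$. Together the two conditions say that $d_{p+1}$ is the first non-negative term.

\medskip

(2) By Lemma \ref{lem:shift} we have $P_{a^{[r]}}(k)=P(r+k)-P(r)$. So Lemma \ref{lem:ineq} reads
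\begin{equation}\label{eq:min}
a^{[r]}\in\Delta^{m,n}_\tau\iff P(r)\le P(s)\text{ whenever }|s-r|\le n .
\end{equation}
Since $P(k)\to+\infty$ as $|k|\to\infty$, the function $P$ attains its minimum at some $r$, and any such $r$ gives a point $a^{[r]}\in\Delta^{m,n}_\tau$.

Suppose that also $a^{[s]}\in\Delta^{m,n}_\tau$. On $\Delta^{m,n}_\tau$ the coordinate sum $c$ takes values in $[n\tau,n\tau+n]$, so $|s-r|\le n$ by Lemma \ref{lem:shift}. Applying \eqref{eq:min} to both points gives $P(r)=P(s)$. But $P(r)-P(s)\in(s-r)\sigma+\ZZ$, so admissibility forces $s=r$.

\medskip

This proves Proposition \ref{prop:explicit}. The maps in Proposition \ref{prop:main} are equivariant, and every class is a permutation of a class $a+L$ with $a$ as in \eqref{eq:a}. Hence they are bijections.\qed

\begin{remark}
The proof shows that the minimum of $P_a$ is found by comparing only the $n$ integers $r$ with $n\tau<c(a)+r<n\tau+n$.
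\end{remark}

\subsection{Proof of Corollary \ref{cor:catalan}}\label{sec:catalan}
An equivariant bijection preserves stabilizers. A regular orbit of parking functions has one strictly increasing member, and subtracting $(0,1,\dots,n-1)$ identifies these members with the Dyck paths.

Since parking functions are narrow, those with trivial stabilizer correspond to the classes whose coordinates are distinct modulo $N$. There are $n!\binom Nn$ vectors in $(\ZZ/N\ZZ)^n$ with distinct coordinates, and each class accounts for $N$ of them. Dividing by $N$ and by the orbit size $n!$ gives $\frac1N\binom Nn$.\qed

\section{Two further applications of Lemma \ref{lem:ineq}}\label{sec:further}
The first statement below is \cite[Lemma 1.2]{LSV}. The second is the combinatorial content of \cite[Lemma 6.2(2)]{LSV}, which ensures that no piece of the semi-orthogonal decomposition constructed there is zero.

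\begin{proposition}
\begin{enumerate}
\item If $\tau$ is admissible then the boundary of $\Delta^{m,n}_\tau$ contains no lattice point. The converse holds for $m\ge1$.
\item Let $m\ge2$. Every integer $\gamma$ with $n\tau<\gamma<n\tau+n$ is the coordinate sum of a strictly increasing lattice point of $\Delta^{m,n}_\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tau$ be admissible and $x\in\Delta^{m,n}_\tau\cap\ZZ^n$. For $0<|k|\le n$ the number $P_x(k)\in\ZZ-k\sigma$ is non-zero, hence positive. Since $P_x(k)$ depends continuously on $x\in\RR^n$, the point $x$ is interior.

For the other claims let $m\ge1$ and $s\in\RR$, and define $x\in\ZZ^n$ by
\[
x_j=m(j-1)+\lceil js\rceil-\lceil (j-1)s\rceil .
\]
We have $\lceil js\rceil-\lceil(j-1)s\rceil\in\{\lfloor s\rfloor,\lceil s\rceil\}$. Hence $x_{j+1}-x_j\ge m-1$, and $d_1(x)+\dots+d_k(x)=\lceil ks\rceil$ for $1\le k\le n$.

Take $s=\sigma$. Then $P_x(k)=\lceil k\sigma\rceil-k\sigma\ge0$ for $1\le k\le n$, and $P_x(-k)\ge0$ because $d_1(x),\dots,d_n(x)\le\sigma+1$. So $x\in\Delta^{m,n}_\tau$. If $k\sigma\in\ZZ$ then $P_x(k)=0$, so that $x-\varepsilon\nu\notin\Delta^{m,n}_\tau$ for $\varepsilon>0$. Thus $x$ is on the boundary, which proves (1).

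For (2) take $s=\bigl(\gamma-m\binom n2\bigr)/n$, so that $\sigma<s<\sigma+1$ and $c(x)=\gamma$. The first $k$ of the terms $d_1(x),\dots,d_n(x)$ have sum $\lceil ks\rceil\ge k\sigma$. The last $k$ have sum $ns-\lceil(n-k)s\rceil\le ks\le k(\sigma+1)$. So $x\in\Delta^{m,n}_\tau$.
\end{proof}

\appendix
\section{The spanning tree identity}\label{sec:trees}
The appendix of \cite{LSV} recounts the regular orbits by means of an identity for spanning trees. This identity also reduces to the count in \S\ref{sec:catalan}.

Let $G$ be the graph on $\{0,\dots,n\}$ in which $0$ is joined once to every other vertex and any two non-zero vertices are joined $m$ times. For a set partition $\Sscr$ of $\{1,\dots,n\}$, let $T(\Sscr)$ be the number of spanning trees of the graph obtained from $G$ by contracting each block. Let $\mu(\Sscr)$ be the M\"obius function of the partition lattice, taken from the partition into singletons to $\Sscr$.

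\begin{proposition}[{\cite[Theorem A.11]{LSV}}]
We have
\[
\frac1{n!}\sum_{\Sscr}\frac{\mu(\Sscr)\,T(\Sscr)}{\prod_{S\in\Sscr}|S|}=A_n(m,1).
\]
\end{proposition}
\begin{proof}
As in \cite{LSV} we start from Kirchhoff's theorem: the number of spanning trees of a graph is the determinant of its Laplacian with one row and the corresponding column deleted. If the blocks have sizes $n_1,\dots,n_t$, then deleting the vertex $0$ leaves the matrix $\bigl(n_i(N\delta_{ij}-mn_j)\bigr)_{ij}$. The matrix $(mn_j)_{ij}$ has rank at most one and trace $N-1$, so $T(\Sscr)=n_1\cdots n_t\,N^{t-1}$.

Now $N^{t}$ counts the vectors in $(\ZZ/N\ZZ)^n$ that are constant on the blocks of $\Sscr$. By M\"obius inversion, $\sum_\Sscr\mu(\Sscr)N^{|\Sscr|}$ counts the vectors with distinct coordinates, and so equals $n!\binom Nn$.
\end{proof}

\end{document}
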